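\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\hf}{\tfrac12}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Res}{\operatorname{Res}}

\title{Quantizations of Twisted W-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the quantizations of the positive half of the $\Z/m$-twisted classical W-algebra that respect the action of its Cartan subalgebra. The nontrivial ones come from the affine Yangian of $\mathfrak{gl}_1$ for $m=1$, from the trace of the twisted Heisenberg category for $m=2$, and from a single new algebra for $m=3$; there are none for $m\geq4$. We extend the new algebra to a nonlinear W-algebra with spins $2,5,8,\dots$, whose vacuum module has an eigenbasis indexed by descending plane partitions.
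\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The algebra $W_{1+\infty}$ is built from differential operators on the circle, and it acts on symmetric functions with the Schur functions as eigenvectors of its Cartan subalgebra. Much of its importance comes from the fact that it can be deformed. Passing to Jack polynomials gives the affine Yangian of $\mathfrak{gl}_1$, which acts on the cohomology of instanton moduli spaces \cite{MO,SV,Tsy}. Passing to Macdonald polynomials gives the elliptic Hall algebra \cite{BS}. These deformations have modules with bases indexed by plane partitions \cite{FJMM}.

Several members of this family are traces of monoidal categories. In \cite{CLLS}, a quotient of $W_{1+\infty}$ is obtained from Khovanov's Heisenberg category. In \cite{CLLSS}, its $q$-deformation leads to a specialization of the elliptic Hall algebra. In \cite{OR}, O\u{g}uz and Reeks identify the even trace of the twisted Heisenberg category of \cite{CS} with a quotient of the Kac--Wang--Yan algebra $W^-$ \cite{KWY}, a form of $W_{1+\infty}$ twisted by an involution. Two questions arise. Does $W^-$ have a Jack or Macdonald deformation of its own? Are there other twisted forms?

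We answer both. Let $\w=\C[t^{\pm1},D]$ be the Lie algebra of Hamiltonians on the cylinder, the classical limit of $W_{1+\infty}$. For $m\geq1$ and $c\in\Z/m$ it has the twisted form
$$\w^{m,c}=\operatorname{span}\{t^nD^l \mid l+cn\equiv1 \bmod m\}.$$
The classical limit of $W^-$ is $\w^{2,1}$. Let $\n^m$ be the part of $\w^{m,1}$ with $n>0$; it is generated by the elements $e_k=tD^{mk}$. By a \emph{quantization} of $\n^m$ we mean a filtered deformation of $U(\n^m)$ on which the maps $e_j\mapsto e_{j+k}$ are still derivations (Definition \ref{quant}). These derivations record the action of the Cartan subalgebra, which in a trace is the subalgebra of bubbles.

\begin{theorem}\label{main}
Up to equivalence, the quantizations of $\n^m$ other than $U(\n^m)$ are:
\begin{enumerate}
\item for $m=1$, the positive halves of the affine Yangians of $\mathfrak{gl}_1$;
\item for $m=2$, the positive half of $W^-$;
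\item for $m=3$, one algebra $Y^{(3)}$, in which
$$[e_3,e_0]-3[e_2,e_1]+3[e_1,e_0]=3(e_2e_0+e_0e_2)+21e_1^2+e_0^2.$$
\end{enumerate}
For $m\geq4$ there are none.
\end{theorem}

Thus $W^-$ has no Jack parameter. Theorem \ref{formal} gives the corresponding obstruction for formal deformations that need not be filtered, and it excludes a quadratic relation of elliptic Hall type. We make no claim about deformations that destroy the derivations above.

The third case has a simple explanation. The affine Yangian depends on an unordered triple $h_1+h_2+h_3=0$. A root of unity other than $1$ can permute a nonzero triple only if the triple is proportional to $(1,-1,0)$ or to $(1,\omega,\omega^2)$, where $\omega=e^{2\pi i/3}$. The first triple gives $W^-$. The second gives algebras which, to our knowledge, are new.

\begin{theorem}\label{pbw}
For each $c\in\Z/3$ there is a filtered algebra $W^{3,c}$ of explicit difference operators, with a triangular decomposition, such that $\gr W^{3,c}\cong\Sym(\w^{3,c})$ as Poisson algebras. The positive half of $W^{3,1}$ is $Y^{(3)}$, and it is not the enveloping algebra of any Lie algebra. The algebra $W^{3,0}$ contains the Witt algebra.
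\end{theorem}

The generators $t^nD^l$ of $\w^{3,0}$ have spins $l+1=2,5,8,\dots$. The combinatorics of $W^{3,0}$ is that of the descending plane partitions of Andrews \cite{And}.

\begin{theorem}\label{dpp}
The Cartan subalgebra of $W^{3,0}$ acts diagonalizably on the vacuum module, with simple spectrum. The eigenvectors of degree $n$ are indexed by the descending plane partitions of $n$, and the eigenvalues are given by \eqref{psik}.
\end{theorem}

The closest uniqueness results that we know are those of \cite{EKR}, for Hamiltonians on the plane, and of \cite{Lin,KL}, for vertex algebras of types $W(2,3,4,\dots)$ and $W(2,4,6,\dots)$. Twisting by a rescaling of the spectral parameter is familiar for Lie superalgebras \cite{LS,Naz}. For twists of other kinds, see the folded shuffle algebras of \cite{NW} and the coideal algebras of \cite{Bao}. The symmetry permuting the $h_r$ is the triality of \cite{GG}. Our difference operators are modelled on the tensor products of vector representations in \cite{FFJMM}; see also \cite{KN}.

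We prove Theorem \ref{pbw} by controlling the symbol of an operator through its commutators with the lowering generators, so that no presentation is needed. For Theorem \ref{dpp}, we build irreducible modules out of descending plane partitions with a fixed number of rows. We then find them inside the vacuum module, using the enumeration in \cite{MRR} and the Weyl character formula for $\mathfrak{gl}_3$. Theorem \ref{main} follows by deforming one syzygy between the quadratic and cubic relations of $\n^m$.

Section 2 defines quantizations and finds the relations of the classical algebras. Section 3 introduces the difference operators and computes their commutators, and Section 4 proves Theorem \ref{pbw}. The vacuum module is treated in Section 5, and the classification in Section 6.

\section{W-algebras}

Here we fix notation, define quantizations, and collect the relations of $\n^m$ that the classification will use.

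\subsection{Classical W-algebras}
The bracket of $\w$ is
$$\{t^rf(D),t^sg(D)\}=t^{r+s}(sf'g-rfg').$$
The exponent of $t$ is called the \emph{rank}, and is indicated by a subscript. Since $\{t,t^nD^{l+1}\}=-(l+1)t^{n+1}D^l$, the elements $tD^{mk}$ generate $\n^m$.

Let $T$ be the free algebra on $e_0,e_1,\dots$. We identify its rank $n$ part $T_n$ with $\C[u_1,\dots,u_n]$ by $e_{k_1}\cdots e_{k_n}\mapsto u_1^{k_1}\cdots u_n^{k_n}$, and write $\Lambda_n\subset T_n$ for the symmetric polynomials. The derivation $e_j\mapsto e_{j+k}$ is multiplication by $\sum_iu_i^k$. Let
$$\pi:T\to U(\n^m),\qquad e_k\mapsto tD^{mk},\qquad R^0=\ker\pi .$$
The map $t^nf\mapsto nt^nD^{mk}f$ is a derivation of $\n^m$, so $R^0_n$ is a $\Lambda_n$-module. It is homogeneous for the degree in the $u_i$, and $t^nD^l$ has \emph{$u$-degree} $(l+n-1)/m$.

\subsection{Quantizations}

\begin{definition}\label{quant}
A \emph{quantization} of $\n^m$ is a quotient $T/R$ by an ideal $R=\bigoplus R_n$, such that each $R_n$ is a $\Lambda_n$-module and the top degree parts of its elements span $R_n^0$. Two quantizations are \emph{equivalent} if they differ by a substitution $u_i\mapsto\lambda u_i+\mu$ with $\lambda\neq0$.
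\end{definition}

\begin{lemma}\label{criterion}
Let $A$ be an algebra graded by rank and filtered by $\Z_{\geq0}$, with $\gr A=\Sym(\n^m)$ as a Poisson algebra. Suppose that $e_k\in A_1$ has symbol $tD^{mk}$, and that the maps $e_j\mapsto e_{j+k}$ extend to derivations. Then $A$ is a quantization of $\n^m$.
\end{lemma}

\begin{proof}
Lift each $t^nD^l\in\n^m$ to a multiple of $\operatorname{ad}(e_0)^{n-1}e_d\in T$, where $d$ is its $u$-degree. Ordered monomials in the lifts form a basis of $A$, and also of $U(\n^m)$. A monomial with $r$ factors, rank $n$ and filtration degree $L$ has $u$-degree $(L+n-r)/m$. Hence the commutator of two lifts equals in $A$ the lift of their bracket, plus monomials of smaller $u$-degree. It follows that a word is straightened in $A$ and in $U(\n^m)$ with the same terms of top $u$-degree.
\end{proof}

\begin{example}\label{known}
Let $D=t\frac{d}{dt}$. The positive half of $W_{1+\infty}$ is the enveloping algebra of the span of the operators $t^nf(D+n/2)$ with $n>0$. For $W^-$ one imposes $f(-x)=(-1)^{n+1}f(x)$. Take $e_k=t(D+\hf)^{mk}$, with $m=1$ and $m=2$ respectively. Commutators with operators of rank zero supply the derivations, so Lemma \ref{criterion} applies. The quadratic relations are
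$$(u_2-u_1)^3-(u_2-u_1)\qquad\text{and}\qquad(u_2-u_1)^3-2(u_2^2-u_1^2)+(u_2-u_1).$$
\end{example}

For $h_1+h_2+h_3=0$, the positive half of the affine Yangian of $\mathfrak{gl}_1$ is the quotient of $T$ by the ideal generated by
\begin{equation}\label{yangian}
\Lambda_2\prod_{r=1}^3(u_1-u_2-h_r)\qquad\text{and}\qquad\Lambda_3\,(u_1-2u_2+u_3).
\end{equation}

\subsection{Relations of $\n^m$}
A direct computation shows that $R^0_3$ contains
\begin{align}\label{r0}
r_0&=(m+1)[e_0,[e_0,e_2]]+(4m-2)[e_1,[e_0,e_1]]\\
&=(m+1)(u_1^2-2u_2^2+u_3^2)+(4m-2)(2u_1u_3-u_1u_2-u_2u_3).\nonumber
\end{align}
The second part of the next lemma is essentially known \cite{AS,Tsy}. We include a short proof.

\begin{lemma}\label{presentation}
We have $R^0_2=\Lambda_2(u_2-u_1)^3$ for all $m$. For $m=1$, the ideal $R^0$ is generated by $R_2^0$ and $\Lambda_3(u_1-2u_2+u_3)$.
\end{lemma}

\begin{proof}
By the PBW theorem an element of $R_2^0$ is antisymmetric, so it is $(u_2-u_1)G$ with $G\in\Lambda_2$. Such an element maps to a nonzero multiple of $t^2D^{m-1}G(D^m,D^m)$. This gives the first claim.

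Let $m=1$. Modulo the quadratic relations, the Lie elements of rank three form a quotient of $\n^1_1\otimes\n^1_2=\C[u,v]$, on which $\Lambda_3$ acts by evaluation at $(u,v,v)$. The element $1$ corresponds up to sign to $[e_0,[e_0,e_1]]=u_1-2u_2+u_3$, and
$$\Lambda_3\cdot1=\C[u+2v,\,(u-v)^2,\,(u-v)^3].$$
A complement is spanned by the $(u+2v)^k(u-v)$, which map to a basis of $\n^1_3$. This settles rank three.

It remains to show that every scalar $2$-cocycle on $\n^1$ of rank $n\geq4$ is a coboundary. Expand its value on $(t^{n-k}e^{\xi D},t^ke^{\zeta D})$ as a power series in $\xi+\zeta$ and $A=k\xi-(n-k)\zeta$. Fix $p,s\geq0$, and let $\gamma_k$ be the coefficient of $(\xi+\zeta)^pA^s$. Antisymmetry gives $\gamma_{n-k}=(-1)^{s+1}\gamma_k$. For positive $i,j,k$ with sum $n$, the cocycle identity says that
$$\gamma_iA_1(A_2-A_3)^s+\gamma_jA_2(A_3-A_1)^s+\gamma_kA_3(A_1-A_2)^s=0$$
on the plane $iA_1+jA_2+kA_3=0$.

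If $s=0$, then $\gamma_k=k\gamma_1$ for $k\leq n-2$, and $\gamma_{n-2}=-\gamma_2$ forces $\gamma=0$. If $s\geq1$, setting $A_1=A_2$ gives $\gamma_i=(-1)^{s+1}\gamma_j$. So $\gamma$ is zero for even $s$ and constant for odd $s$. For $s=1$ a constant $\gamma$ is a coboundary. For odd $s\geq3$, the choice $(i,j)=(1,2)$, $A_3=0$ gives $(2^s-2)\gamma_1=0$.
\end{proof}

\section{Difference operators}

We now write down the generators of the new algebras and commute them past one another. The case $m=1$ is carried along, since it supplies the flatness of the affine Yangian for Theorem \ref{main}.

\subsection{Structure functions}
In Sections 3 and 4 we take $m\in\{1,3\}$ and
$$(h_1,h_2,h_3)=(1,\ \delta-\hf,\ -\delta-\hf).$$
For $m=1$ we require $h_2h_3\neq0$. For $m=3$ we take $\delta=\omega+\hf$, so that $h_r=\omega^{r-1}$. Define a polynomial $Z$ by $Z(b^m,v)=\prod_r(v-(b+h_r)^m)$. For $m=3$ this gives
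$$Z(u,v)=(v-u-1)^3-27uv.$$
In both cases $\prod_r(u-(b-h_r)^m)=-Z(u,b^m)$. Put
$$\varphi(u,v)=-\frac{Z(u,v)}{Z(v,u)},\qquad
\psi(u,a)=\frac{(u-(a+\delta)^m)(u-(a-\delta)^m)}{(u-(a+\hf)^m)(u-(a-\hf)^m)}.$$
Finally, let $\varrho(b)=h_2h_3$ if $m=1$, and $\varrho(b)=3b^2+1$ if $m=3$.

\begin{lemma}\label{functions}
We have $\varphi(u,v)\varphi(v,u)=1$, and:
\begin{enumerate}
\item $\psi(u,a+1)=\varphi(u,(a+\hf)^m)\,\psi(u,a)$;
\item the residue of $\psi(u,a)$ at $u=(a\pm\hf)^m$ is $\pm\varrho(a\pm\hf)$;
\item $\log\psi(u,a)=\sum_{mk\geq2}H_k(a)u^{-k}/k$, where $H_k$ has degree exactly $mk-2$, and $H_k(a+1)-H_k(a)$ is a polynomial in $(a+\hf)^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b=a+\hf$. The numbers $a\pm\delta$ are $b+h_2,b+h_3$, and the numbers $a+1\pm\delta$ are $b-h_3,b-h_2$. This gives (1). Part (2) is clear for $m=1$. For $m=3$ it follows from
$$(b^3-(b+\omega)^3)(b^3-(b+\omega^2)^3)=(3b^2+1)(b^3-(b-1)^3)$$
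and the same identity for $-b$. In (3), the leading term of $H_k$ is $mk(mk-1)h_2h_3\,a^{mk-2}$, and the last claim follows from (1).
\end{proof}

\subsection{Generators of rank $0$ and $\pm1$}
Let $\K_N=\C(a_1,\dots,a_N)$, and let $\mathcal A_N=\bigoplus_{\nu\in\Z^N}t^\nu\K_N$ be the algebra of difference operators, with $a_it_j=t_j(a_i+\delta_{ij})$. Coefficients are always written on the right. We think of $t^\nu$ as moving $N$ particles from $a$ to $a+\nu$. A step from $b-\hf$ to $b+\hf$ \emph{adds a box of content} $b^m$, and the reverse step removes that box.

Fix a factorization $\varrho=\alpha^+\alpha^-$ into polynomials, and put $c=1-\deg\alpha^+\in\Z/m$. Write $u_i^\pm=(a_i\pm\hf)^m$. For $f\in\C[u]$ define
\begin{align*}
E(f)&=\sum_it_i\,\alpha^+(a_i+\hf)\,f(u_i^+)\prod_{j<i}\psi(u_i^+,a_j),\\
F(f)&=\sum_it_i^{-1}\alpha^-(a_i-\hf)\,f(u_i^-)\prod_{j>i}\psi(u_i^-,a_j),\\
\Psi(v)&=\prod_j\psi(v,a_j)=\exp\Big(\sum_kP_kv^{-k}/k\Big),\qquad P_k=\sum_jH_k(a_j).
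\end{align*}
We regard these as elements of $\prod_{N\geq0}\mathcal A_N$. The \emph{Cartan subalgebra} $W^0$ is generated by the $P_k$. We write $\Res_v$ for the coefficient of $v^{-1}$ in the expansion at infinity, which is the sum of the finite residues.

\begin{lemma}\label{rankone}
We have
\begin{gather*}
\Psi(v)E(f)=E\big(f\varphi(v,\cdot)\big)\Psi(v),\qquad \Psi(v)F(f)=F\big(f\varphi(\cdot,v)\big)\Psi(v),\\
[F(g),E(f)]=\Res_vf(v)g(v)\Psi(v).
\end{gather*}
\end{lemma}

\begin{proof}
The first line is Lemma \ref{functions}(1). Compare the coefficients of $t_it_j^{-1}$ in $F(g)E(f)$ and $E(f)F(g)$. For $i<j$ they are visibly equal. For $i>j$ their ratio is $\varphi(u_i^+,u_j^-)\varphi(u_j^-,u_i^+)=1$. By Lemma \ref{functions}(2), the terms of the commutator with $i=j$ are the residues of $fg\Psi$ at $u_i^+$ and $u_i^-$.
\end{proof}

Let $\partial_k$ multiply the coefficient of $t^\nu$ by the sum of the $k$th powers of the contents added, minus the same sum for the contents removed. By Lemma \ref{functions}(3), the $\partial_k$ and the derivations $\operatorname{ad}P_j$ have the same linear span. Note that $\partial_kE(f)=E(u^kf)$.

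We will often use the automorphism $a_i\mapsto-a_{N+1-i}$, $t_i\mapsto t_{N+1-i}^{-1}$, which we call the \emph{mirror symmetry}. It preserves $W^0$ and exchanges the roles of $E$ and $F$. It replaces $u$ by $(-1)^mu$, the polynomials $\alpha^\pm(b)$ by $\alpha^\mp(-b)$, and $c$ by $-c$.

\subsection{Generators of rank $\pm2$}
For $f\in T_2$ let $E_f$ be its image under $e_k\mapsto E(u^k)$. As in a shuffle algebra \cite{FO}, set
$$G_f(u,v)=\frac{f(u,v)Z(u,v)-f(v,u)Z(v,u)}{v-u}\in\Lambda_2 .$$

\begin{lemma}\label{shuffle}
The coefficient of $t^\nu$ in $E_f$ is $G_f$, evaluated at the two added contents, times a factor independent of $f$. In particular $E_f=0$ for $f=Z(u_2,u_1)$.
\end{lemma}

\begin{proof}
For $i>j$, the coefficient of $t_it_j$ is proportional to $f(u_i^+,u_j^+)\varphi(u_i^+,u_j^+)+f(u_j^+,u_i^+)$. The coefficient of $t_i^2$ is proportional to $f(u'',u')$, where $u'=u_i^+$ and $u''=(a_i+\frac32)^m$. Here $Z(u',u'')=0$ and $Z(u'',u')\neq0$.
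\end{proof}

For the rest of this section $m=3$. The $G_f$ form the ideal $J\subset\Lambda_2$ generated by
$$Q=G_1=2(v-u)^2+6\qquad\text{and}\qquad G_{v-u}=-6(v-u)^2-54uv-2.$$
The roots of $\varrho$ are $\pm\beta$, where $\beta=(1+\omega)/(1-\omega)$. One checks that $J$ is the reduced ideal of the two unordered pairs $\pm\bp$, where
$$\bp=\{\beta^3,(\beta+1)^3\}=\{\beta^3,(\beta-1)^3\}=\{-\beta/3,\ 8\beta/3\},$$
and that $Q(b^3,(b+1)^3)=2\varrho(b)\varrho(b+1)$.

Let $I^\pm\supset J$ be the ideal of those $G\in\Lambda_2$ that vanish at $\{b^3,(b+1)^3\}$ for every root $b$ of $\alpha^\mp$. For $G\in I^+$, define $E^{(2)}(G)$ by multiplying each coefficient of $E(1)^2$ by $G/Q$, evaluated at the two added contents. Define $F^{(2)}(G)$ for $G\in I^-$ from $F(1)^2$ in the same way. Lemma \ref{shuffle} gives $E^{(2)}(G_f)=E_f$. Apart from factors $\psi$, the coefficient of $t_i^2$ in $E^{(2)}(G)$ is
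\begin{equation}\label{tsquare}
\frac{G(b^3,(b+1)^3)}{2\alpha^-(b)\alpha^-(b+1)},\qquad b=a_i+\hf,
\end{equation}
and this is a polynomial by the choice of $I^+$.

\begin{lemma}\label{onetwo}
For $G\in I^+$ we have
$$[F(g),E^{(2)}(G)]=\Res_v\,g(v)\,E\Big(\frac{(v-u)G(u,v)}{Z(u,v)}\Big)\Psi(v).$$
The right side is a finite sum of terms $E(f)P$ with $P\in W^0$.
\end{lemma}

\begin{proof}
For $G=G_f$ the formula follows from Lemma \ref{rankone}. Now let $G$ be arbitrary. If $l\notin\{i,j\}$, the coefficient of $t_it_jt_l^{-1}$ on the left is a multiple of the same coefficient for $G=Q$, so it vanishes.

Consider the coefficient of $t_i$. In each contribution to the left side, the two boxes added are the box of content $u_i^+$ and the box that $F(g)$ removes. So on both sides this coefficient is the value of a $\K_N$-linear functional on $g(v)G(u_i^+,v)\in\K_N[v]$. The two functionals agree when $G\in J$. The generators of $J$ have no common factor, so their specializations at $u=u_i^+$ generate the unit ideal of $\K_N[v]$. Hence the functionals are equal.
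\end{proof}

\begin{lemma}\label{twotwo}
Let $B$ be the span of $W^0$ and of all $E(f)PF(g)$ with $P\in W^0$. Then $[F^{(2)}(G'),E^{(2)}(G)]\in B$ for all $G\in I^+$ and $G'\in I^-$.
\end{lemma}

\begin{proof}
Call the commutator $X$. If $G$ or $G'$ lies in $J$, the claim follows from Lemmas \ref{rankone} and \ref{onetwo} and the mirror symmetry. This covers $c\neq0$. For $c=0$ we may assume that the root of $\alpha^+$ is $\beta$; the other root is treated identically.

The one-dimensional $\Lambda_2$-module $I^\pm/J$ is supported at $\pm\bp$. The space $B$ is stable under the $\partial_k$, and so $\partial_kX\equiv d_kX$ modulo $B$, where $d_k=\sum_{x\in\bp}(x^k-(-x)^k)$. We have $d_1=14\beta/3$, $d_2=0$ and $d_3=1022\beta^3/27$. Therefore
$$\Theta=\partial_1^4+3\partial_2^2-4\partial_1\partial_3$$
acts on $X$ modulo $B$ by a nonzero scalar.

On the other hand, if $t^\nu$ adds two boxes and removes two, its coefficient in $X$ is a multiple of its coefficient in $[F(1)^2,E(1)^2]\in B$, which is zero. So $X$ involves only $1$ and the $t_it_j^{-1}$. On these $\partial_k$ acts by an expression $x^k-y^k$, for which $\Theta$ vanishes identically. Thus $\Theta X=0$, and $X\in B$.
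\end{proof}

\section{Triangular decomposition}

In this section we compute the symbols of all elements of the algebra generated by the operators above, and deduce Theorem \ref{pbw}.

Let $W^>$ be generated by the $E(f)$ and, if $m=3$, the $E^{(2)}(G)$. Define $W^<$ in the same way using $F$. Let $W$ be generated by $W^>$, $W^0$ and $W^<$. For $m=3$ and $\alpha^+=1,\ b-\beta,\ \varrho$ we write $W=W^{3,1},\ W^{3,0},\ W^{3,2}$. We abbreviate $\mathfrak g=\w^{m,c}$.

\subsection{Symbols}
Filter $\mathcal A_N$ by the degree of the coefficients as rational functions of $a$. The associated graded algebra is commutative, with Poisson bracket $\{a_i,t_j\}=\delta_{ij}t_j$. The \emph{degree} of a nonzero $X=(X_N)\in W$ is $d=\max_N\deg X_N$. Its \emph{symbol} is the sequence of the degree $d$ parts of the $X_N$. Power sums are algebraically independent when $N$ is unbounded, so
$$t^nD^l\longmapsto\sum_it_i^na_i^l$$
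embeds the Poisson algebra $\Sym(\w)$ in the algebra of such sequences.

\begin{lemma}\label{generators}
We have $\gr W^0=\Sym(\mathfrak g_0)$ and $\gr W^>\supset\Sym(\mathfrak g_{>0})$. The symbol of any element of $W$ has poles only on the hyperplanes $a_i=\zeta a_j$, where $i\neq j$ and $\zeta^m=1$.
\end{lemma}

\begin{proof}
Each factor $\psi(u_i^\pm,a_j)$ has leading term $1$. So, up to scalars, the symbols of $P_k$, $E(u^k)$ and $F(u^k)$ are the monomials of $\mathfrak g$ of rank $0$, $1$ and $-1$. This gives the first claim. It also gives the second when $m=1$ or $c=1$.

In the other cases take $G=(u+v+7\beta/3)^k$, where $k\geq0$ if $c=2$ and $k\geq1$ if $c=0$. (For $c=0$ we take $\beta$ to be the root of $\alpha^+$.) By \eqref{tsquare}, the coefficient of $t_i^2$ in $E^{(2)}(G)$ has degree $l=3k+2\deg\alpha^+-4$. The coefficient of $t_it_j$ has degree at most $l-2$. So all of $\mathfrak g_2$ lies in $\gr W^>$. Ranks one and two generate $\mathfrak g_{>0}$. For $c=2$ this is seen by applying $\operatorname{ad}t^2$. For $c=0$, the brackets $\{tD,t^nD^l\}$ and $\{t^2D,t^{n-1}D^l\}$ are $t^{n+1}D^l$ times $n-l$ and $n-1-2l$, which are not both zero.

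Since \eqref{tsquare} is a polynomial, the coefficients of all generators have denominators whose leading parts are products of factors $a_i^m-a_j^m$. This property is preserved by shifts, sums and products.
\end{proof}

\subsection{The positive half}

\begin{proposition}\label{half}
We have $\gr W^>=\Sym(\mathfrak g_{>0})$ and $\gr W^<=\Sym(\mathfrak g_{<0})$.
\end{proposition}

\begin{proof}
By the mirror symmetry it suffices to treat $W^>$. We use induction on the rank. Let $X\in W^>_n$, $n\geq1$, have symbol $\sigma=(\sigma_N)$. By Lemmas \ref{rankone} and \ref{onetwo}, $[F(g),X]$ lies in $W^>_{n-1}W^0$. By induction this space is spanned by elements whose symbols form a basis of $\Sym(\mathfrak g_{>0})_{n-1}\otimes\Sym(\mathfrak g_0)$. Hence
\begin{equation}\label{lower}
\{f_l,\sigma\}\in\Sym(\mathfrak g)\qquad\text{for all } f_l=\sum_it_i^{-1}a_i^l\in\mathfrak g_{-1}.
\end{equation}

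First, $\sigma_N$ is a polynomial. Indeed, $\{f_l,a_i-\zeta a_j\}=t_i^{-1}a_i^l-\zeta t_j^{-1}a_j^l$ does not vanish on the hyperplane $a_i=\zeta a_j$. A pole of $\sigma_N$ there would give a pole of $\{f_l,\sigma_N\}$ of higher order, contrary to \eqref{lower}.

Next, the Jacobian of $2N$ consecutive functions $f_l$ is, up to a nonzero factor, a confluent Vandermonde determinant. So only constants Poisson commute with all the $f_l$. By \eqref{lower}, the difference $\sigma_N-w\sigma_N$ commutes with them for each $w\in S_N$. It has positive rank, so it is zero. Thus $\sigma_N$ is symmetric.

Setting $t_N=0$ takes $X_N$ to $X_{N-1}$, because it does so for the generators of $W^>$. It therefore takes $\sigma_N$ to $\sigma_{N-1}$. Together with symmetry, this shows that $\sigma$ is a combination of monomial symmetric functions of the pairs $(t_i,a_i)$ in which $a_i$ occurs only together with $t_i$. In other words, $\sigma\in\Sym(\w_{>0})$.

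Finally, let $\w'$ be the span of the monomials of $\w$ outside $\mathfrak g$. The decomposition $\Sym(\w)=\Sym(\mathfrak g)\oplus\w'\Sym(\w)$ is stable under $\mathfrak g$. By \eqref{lower}, the second component of $\sigma$ commutes with all the $f_l$, so it vanishes.
\end{proof}

\subsection{The full algebra}

\begin{proof}[Proof of Theorem \ref{pbw}]
Lemmas \ref{rankone}, \ref{onetwo} and \ref{twotwo} and their mirror images let us reorder any word in the generators. Each commutator of a raising and a lowering generator reduces the sum of the absolute values of the ranks, so the process stops and $W=W^>W^0W^<$. By Proposition \ref{half}, multiplication $W^>\otimes W^0\otimes W^<\to W$ is bijective and $\gr W=\Sym(\mathfrak g)$.

Define $Y^{(3)}$ to be the positive half of $W^{3,1}$, with $e_k=E(u^k)$. It is a quantization of $\n^3$ by Lemma \ref{criterion}. By Lemma \ref{shuffle} it satisfies the relation $Z(u_2,u_1)$, which is the one displayed in Theorem \ref{main}. In the abelianization of $Y^{(3)}$, let $\mathfrak m$ be the ideal generated by the $e_k$. They form a basis of $\mathfrak m/\mathfrak m^2$ and satisfy $6e_0e_2+21e_1^2+e_0^2=0$. This is impossible in a polynomial ring, so $Y^{(3)}$ is not an enveloping algebra.

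In $W^{3,0}$, consider the elements of degree at most one whose component at $N=0$ vanishes. They form a Lie algebra, which the symbol map identifies with the Witt algebra $\operatorname{span}\{t^nD\}$.
\end{proof}

\begin{corollary}
For every $N$, the operator $E(1)\in W^{3,1}$ belongs to a family of $N$ algebraically independent commuting difference operators in $N$ variables.
\end{corollary}

\begin{proof}
The elements of degree zero commute, since $W^{3,1}$ has no nonzero elements of negative degree. Their symbols include $\sum_it_i^n$ for all $n\equiv1 \bmod 3$.
\end{proof}

\begin{corollary}\label{flat}
For all $h_1+h_2+h_3=0$, the relations \eqref{yangian} define a quantization of $\n^1$.
\end{corollary}

\begin{proof}
By Lemma \ref{presentation}, it suffices to find a quantization in which \eqref{yangian} holds. If $h_1h_2h_3=0$, use $U(\n^1)$ or rescale Example \ref{known}. Otherwise rescale so that $h_1=1$, and use $W^>$ with $m=1$ and $\alpha^+=1$. The quadratic relation is Lemma \ref{shuffle}. The cubic relation holds up to a multiple of $e_0^3$, and taking $N=1$ shows that this multiple is zero.
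\end{proof}

\section{Vacuum module}

Throughout this section $W=W^{3,0}$. We compute the graded dimension of its vacuum module, rewrite descending plane partitions as height functions, and prove Theorem \ref{dpp}.

\subsection{Graded dimension}
Let $S\subset W$ be generated by the $E(f)$. The automorphism $t_i\mapsto t_i(a_i+\hf-\beta)$ carries $Y^{(3)}$ onto $S$, and it acts on symbols by $t\mapsto tD$. By the commutation relations of Section 3, $\mathcal P=SW^0W^<$ is a subalgebra. Its associated graded algebra is generated by the $t^nD^l\in\w^{3,0}$ with $l\geq n$. The component at $N=0$ is a character of $\mathcal P$, and the \emph{vacuum module} is $V=W\otimes_{\mathcal P}\C$. It is graded by rank, and Theorem \ref{pbw} gives
\begin{equation}\label{character}
\sum_n\dim V_n\,q^n=\prod_{l=1,4,7,\dots}\ \prod_{n>l}\frac1{1-q^n}.
\end{equation}

\subsection{Descending plane partitions}
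A \emph{descending plane partition}, or DPP, is a shifted array of positive integers $x_{ij}$, with $1\leq i\leq r$ and $i\leq j<i+\lambda_i$. Its rows decrease weakly, its columns decrease strictly, and $\lambda_i<x_{ii}\leq\lambda_{i-1}$, where $\lambda_0=\infty$. Its size is the sum of its entries. Mills, Robbins and Rumsey \cite{MRR} proved that the DPPs with entries at most $n$, counted by size, have generating function
$$\prod_{1\leq i\leq j\leq n}\frac{1-q^{n+i+j-1}}{1-q^{2i+j-1}}.$$
As $n\to\infty$ this becomes \eqref{character}.

What follows is a version of the correspondence between DPPs and rhombus tilings in \cite{Kra}. To $(d,l)\in\Z^2$ attach the number $\beta+l-1+d\omega$. Multiplication by $\omega$ preserves these numbers and acts by the rotation $(d,l)\mapsto(l-d-2,-d)$. The action is free, and the quadrant $d\geq0$, $l\geq1$ is a fundamental domain. On its boundary,
$$(d,0)\sim(0,d+2),\qquad(-1,l)\sim(l-1,1).$$
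We call the orbits \emph{vertices}, and identify a vertex with its content $(\beta+l-1+d\omega)^3$. The vertices $(0,1)$ and $(0,2)$ form the pair $\bp$. All others are called \emph{outer}.

The steps $1,\omega,\omega^2$ make the vertices into a quiver, in which the arrows $x\to y$ correspond to the roots $y$ of $Z(x,\cdot)$. A vertex $(d,l)$ of the quadrant receives arrows from
$$(d,l-1),\qquad(d-1,l),\qquad(d+1,l+1).$$
Give these the weights $\epsilon=0$, $\epsilon=\delta_{d,0}$ and $\epsilon=1$. The only loop is at $(0,1)$. For a finitely supported integer function $k$ on the vertices, put
\begin{equation}\label{psik}
\mu_k(x\to y)=k(x)-k(y)+\epsilon(x\to y),\qquad\psi_k(v)=\prod_x\varphi(v,x)^{k(x)}.
\end{equation}
The function $\psi_k$ determines the sums $\sum_xk(x)x^j$ by Lemma \ref{functions}(3), so it determines $k$.

The \emph{height function} of a DPP is $k(d,l)=\#\{i\mid x_{i,i+d}\geq l\}$. Inside the quadrant, the inequalities $\mu_k\geq0$ say that rows decrease weakly and columns strictly. On the boundary they read $k(0,d+2)\geq k(d,1)$ and $k(l-1,1)\geq k(0,l)-1$, which are the conditions $\lambda_i<x_{ii}\leq\lambda_{i-1}$. We may therefore identify DPPs with the functions $k$ satisfying $\mu_k\geq0$. The size is $\sum_xk(x)$, and the number of rows is $k(0,1)=k(0,2)$.

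An outer vertex $x$ is \emph{addable} to a DPP $k$ if $k+1_x$ is a DPP, and \emph{removable} if $k-1_x$ is one.

\begin{lemma}\label{poles}
Let $k$ be a DPP. An outer vertex is addable exactly when $\mu_k$ is $1$ on its incoming arrows and $0$ on its outgoing arrows, and removable exactly in the opposite case. The poles of $\psi_k$ are simple, and they are the addable and removable vertices.
\end{lemma}

\begin{proof}
Every small triangle of the lattice is an oriented cycle. Up to rotation it lies in the quadrant, or between the lines $l=0$ and $l=1$ with $d\geq-1$. Inspection shows that its total weight is $1$, except for the central triangle, whose three sides map to the loop. So $\mu_k$ takes only the values $0$ and $1$, and each noncentral triangle has exactly one side with $\mu_k=1$.

The order of the pole of $\psi_k$ at $y$ is
\begin{equation}\label{order}
\sum_{x\to y}k(x)-\sum_{y\to x}k(x).
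\end{equation}
This equals the sum of $\mu_k-\epsilon$ over the six edges at $y$. The sum of $\epsilon$ is $3$ at $(0,1)$ and $2$ elsewhere. At an outer vertex the sum of $\mu_k$ is at most $3$, with equality exactly in the two alternating configurations of the statement. Adding the vertex lowers $\mu_k$ by one on incoming arrows and raises it by one on outgoing arrows, so these are the addable and removable cases.

The two arrows between $(0,1)$ and $(0,2)$ have $\mu_k=0$. The other four edges at $(0,2)$ are consecutive, so the sum of $\mu_k$ there is at most $2$. At $(0,1)$ the loop contributes $2$, and the two remaining edges are consecutive, so the sum is at most $3$. Neither vertex is a pole.
\end{proof}

Let $k_r(d,l)=\max(0,\min(r-d,r+2-l))$. This is the DPP whose $i$th row consists of $r+1-i$ entries equal to $r+2-i$. Its size is the even number $n_r=r(r+1)(r+2)/3$.

\begin{lemma}\label{minimal}
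Every DPP $k$ with $r$ rows satisfies $k\geq k_r$, and it has a removable vertex unless $k=k_r$. At most one vertex is addable to $k_r$.
\end{lemma}

\begin{proof}
From $k(0,2)=r$ we get $k(j,j+2)\geq r-j$, and monotonicity gives $k\geq k_r$. Suppose $k(x)>k_r(x)$, so that $x$ is outer. If $x$ is not removable, some arrow $x\to y$ has $\mu_k=0$, and then $k(y)>k_r(y)$. If no vertex were removable, we would obtain a cycle of outer vertices of total weight zero. But arrows of weight zero between outer vertices increase $(d,l)$ lexicographically.

If $(d,l)$ is addable to $k_r$, the arrow from $(d+1,l+1)$ forces $k_r(d,l)=0$. The other two incoming arrows then force $(d,l)=(0,r+2)$.
\end{proof}

\subsection{Irreducible layers}
By a \emph{lowest weight module} we mean a $\Z_{\geq0}$-graded space with finite dimensional pieces, carrying operators $E(f)$ and $F(f)$ of degrees $1$ and $-1$ and commuting operators $P_j$ of degree $0$, subject to the relations of Lemma \ref{rankone}. The module $V$ is an example. As usual, the character of such a module, which records the generalized eigenvalues of $\Psi$ in each degree, is the sum of the characters of its irreducible subquotients. The next construction follows the pattern of \cite{FJMM,LY}.

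\begin{lemma}\label{layers}
There is an irreducible lowest weight module $L_r$ with a basis $|k\rangle$ indexed by the DPPs with $r$ rows, such that $\Psi(v)|k\rangle=\psi_k(v)|k\rangle$.
\end{lemma}

\begin{proof}
Choose nonzero numbers $\chi(x,y)$ with $\chi(x,y)/\chi(y,x)=\varphi(x,y)$ whenever $x$ and $y$ are distinct and not joined by an arrow. Put $A(k,x)=\prod_y\chi(x,y)^{k(y)}$, and define
\begin{align*}
E(f)|k\rangle&=\sum_{x\text{ addable}}f(x)A(k,x)\,|k+1_x\rangle,\\
F(f)|k\rangle&=\sum_{x\text{ removable}}f(x)\,\frac{\operatorname{res}_x\psi_{k-1_x}}{A(k-1_x,x)}\,|k-1_x\rangle .
\end{align*}
The relations with $\Psi$ are clear. Since $\varphi(x,x)=-1$ at outer vertices, Lemma \ref{poles} shows that the diagonal entry of $[F(g),E(f)]$ at $k$ is $\Res_vfg\psi_k$.

Now let $x\neq y$. By Lemma \ref{poles}, if we can add $x$ and remove $y$ in one order, then $x$ and $y$ are not joined by an arrow and the other order is possible too. The ratio of the two resulting matrix entries is $\varphi(y,x)\chi(x,y)/\chi(y,x)=1$. So the off-diagonal entries of the commutator vanish. Irreducibility follows from Lemma \ref{minimal}, since the $\psi_k$ are distinct.
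\end{proof}

\subsection{The spectrum}

\begin{lemma}\label{onepole}
Let $r\geq1$, and let $K$ be a function of size $n_r$ of the form $k+1_z$ or $k+1_{\bp}$, where $k$ is a DPP and $z\in\C$. If $\psi_K$ has at most one pole, counted with multiplicity, then $K=k_r$.
\end{lemma}

\begin{proof}
We have $\varphi(v,x)=1+6/v+\cdots$, so a nonempty product of such factors has a pole. If $z$ is not a vertex, then $\psi_k$ and $\varphi(\cdot,z)$ have disjoint divisors, and $\psi_K$ has at least two poles. So $K$ is supported on vertices, and $\psi_K$ has exactly one pole and one zero.

Lift $K$ to $\Z^2$ and use the coordinates $\xi=(d,\ l-d-2,\ -l)$. They have sum $-2$ and are permuted cyclically by the rotation. The three steps become the cyclic permutations of $(1,-1,0)$. By \eqref{order}, the product of $\sum K(\xi)X^\xi$ with the Weyl denominator of $\mathfrak{gl}_3$ is a difference of two distinct cyclic orbit sums. The Weyl denominator vanishes at $X_2=X_3=1$, so the two orbits have the same multiset of coordinates. Their difference is therefore, up to sign, the alternant of a triple $p>j>-p'$, where $p'=p+j+2$.

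By the Weyl character formula, $K$ is the weight multiplicity function of the irreducible $\mathfrak{gl}_3$-module with highest weight $(p-1,j,1-p')$. These multiplicities are classical \cite[\S13.2]{FH}:
$$K(\xi)=\max\big(0,\ \min_i(a,\ p-\xi_i,\ p'+\xi_i)\big),\qquad a=\min(p-j,\ p'+j).$$
If $j=0$ this is $k_p$, and comparing sizes gives $p=r$.

Suppose $j\neq0$, and let $1\leq s\leq a$. If $j>0$, take $1\leq d\leq j$ and $l=p+d+2-s$; then $K(d,l)=s>K(d-1,l)$. If $j<0$, take $1\leq l\leq-j$ and $d=p'+l-2-s$; then $K(d,l)=s>K(d,l-1)$. In both cases we have found $a|j|$ arrows with distinct heads on which $\mu_K<0$, and none of them goes from an outer vertex to $\bp$.

For $K=k+1_{\bp}$, the function $\mu_K$ can be negative only on arrows from an outer vertex to $\bp$, so this case is excluded. For $K=k+1_z$, it can be negative only on arrows with head $z$, so $a|j|=1$. The $\mathfrak{gl}_3$-module then has dimension $3$ or $21$, and $K$ has size $1$ or $7$. This is impossible, because $n_r$ is even.
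\end{proof}

\begin{proof}[Proof of Theorem \ref{dpp}]
We show by induction that each $L_r$ is a subquotient of $V$. The trivial module $L_0$ is a quotient. Suppose that $L_0,\dots,L_{r-1}$ occur. By \eqref{character} and \cite{MRR}, the graded dimension of the remaining subquotients counts the DPPs with at least $r$ rows. By Lemma \ref{minimal}, this count is $0$ below degree $n_r$, is $1$ in degree $n_r$, and is at most $1$ in degree $n_r+1$.

So every eigenvalue of $\Psi$ on $V$ below degree $n_r$ comes from a DPP. Moreover, there is a further irreducible subquotient $L$, starting in degree $n_r$ with a vector $w$, and of dimension at most one in the next degree.

The subspace $\sum_fE(f)V_{n-1}$ of $V_n$ is a quotient of $\C[u]\otimes V_{n-1}$. The quotient of $V_n$ by this subspace is a quotient of $(I^+/J)\otimes V_{n-2}$, and $I^+/J$ is supported at $\bp$. Hence the eigenvalue of $w$ is $\psi_K$, with $K$ of the form allowed in Lemma \ref{onepole}. In $L$ we have $F(g)E(f)w=(\Res_vfg\psi_K)\,w$. So this bilinear form in $f,g$ has rank at most one, which means that $\psi_K$ has at most one pole. Therefore $K=k_r$. An irreducible lowest weight module is determined by its lowest degree and the eigenvalue there, so $L\cong L_r$.

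By \eqref{character}, the $L_r$ account for all of $V$. Their eigenvalues $\psi_k$ are pairwise distinct, and the theorem follows.
\end{proof}

\section{Classification}

We return to arbitrary $m\geq1$. We first show that near $u=1$ the relations of $\n^m$ do not depend on $m$, and we study their deformations there. We then ask which local deformations are polynomial in $u$.

\subsection{Comparing two deformations}
A \emph{formal deformation} is an ideal $R=\bigoplus R_n$ of $\bigoplus T_n[[\varepsilon]]$ that reduces to $R^0$, such that $R_n$ is a $\Lambda_n[[\varepsilon]]$-module and $T_n[[\varepsilon]]/R_n$ has no $\varepsilon$-torsion. A quantization gives a formal deformation if we homogenize its relations, with $\deg\varepsilon=1$.

\begin{lemma}\label{theta}
Let $R,R'$ be formal deformations that agree modulo $\varepsilon^k$, where $k\geq1$. For $f\in R^0$ choose lifts $r\in R$ and $r'\in R'$ congruent modulo $\varepsilon^k$, and set
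$$\theta(f)=\pi\big((r-r')/\varepsilon^k \bmod\varepsilon\big).$$
Then $\theta:R^0\to U(\n^m)$ is a well defined map of $T$-bimodules, and is $\Lambda_n$-linear in rank $n$. If $\theta=0$, then $R$ and $R'$ agree modulo $\varepsilon^{k+1}$.
\end{lemma}

\begin{proof}
If $f=0$, then $r=\varepsilon s$ and $r'=\varepsilon s'$ with $s\in R$ and $s'\in R'$. Choose $s''\in R'$ congruent to $s$ modulo $\varepsilon^k$. Modulo $\varepsilon$ we have $(r-r')/\varepsilon^k\equiv(s''-s')/\varepsilon^{k-1}$, which lies in $R'$. So $\theta$ is well defined, and linearity is clear. If $\theta(f)=0$, we can correct $r'$ by an element of $\varepsilon^kR'$ to match $r$ modulo $\varepsilon^{k+1}$.
\end{proof}

\subsection{The local problem}
A hat will denote the completion of a $\Lambda_n$-module at $(1,\dots,1)$. Write $u_i=b_i^m$, so that $\widehat T_n=\C[[b_1-1,\dots,b_n-1]]$.

The PBW filtration of $U(\n^m)_n$ consists of $\Lambda_n$-submodules. Its quotients $M_\lambda$ are indexed by the partitions of $n$, and $M_{(n)}=\n^m_n$ is a submodule. Explicitly, $\bigotimes_i\n^m_{\lambda_i}$ is free of rank one over a polynomial ring $\C[v_1,v_2,\dots]$, the ring $\Lambda_n$ acts by evaluation with $v_i$ repeated $\lambda_i$ times, and $M_\lambda$ is the space of invariants under permutations of equal parts. It follows that each $M_\lambda$ embeds in its completion. Since $b\mapsto b^m$ is invertible near $1$, it also follows that $\n^m\subset\n^1$ induces isomorphisms of all the completions. So $\widehat R^0$ does not depend on $m$.

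Put $x=b_2-b_1$ and $y=b_3-b_2$. By Lemma \ref{presentation}, $\widehat R^0$ is topologically generated by $\widehat\Lambda_2x^3$ and $\widehat\Lambda_3(y-x)$. The polynomial $\Phi=x^2+xy+y^2$ is symmetric in $b_1,b_2,b_3$, and the generators satisfy the syzygy
\begin{equation}\label{syzygy}
y^3-x^3=\Phi\cdot(y-x).
\end{equation}

\begin{lemma}\label{key}
Suppose that $z\in\widehat T_2$ and $\rho\in\widehat T_3$ satisfy $z(b_2,b_3)-z(b_1,b_2)-\Phi\rho\in\widehat R^0_3$. Then $z\equiv s_3+s_2x$ modulo $x^3$, for some constants $s_2,s_3$. If $z=0$, then $\pi(\rho)\in\widehat\n_3$.
\end{lemma}

\begin{proof}
Write $z\equiv s_3+s_2x+s_1x^2$ modulo $x^3$, where the $s_i$ are functions of $(b_1+b_2)/2$. Let $\bar b$ be the mean of $b_1,b_2,b_3$. The two midpoints are $\bar b-(x+2y)/6$ and $\bar b+(2x+y)/6$. Modulo $(x,y)^3$, every element of $\widehat R_3^0$ is a function of $\bar b$ times $y-x$.

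The terms of degree one in $x,y$ of $z(b_2,b_3)-z(b_1,b_2)$ are
$$\hf s_3'(\bar b)(x+y)+s_2(\bar b)(y-x).$$
Hence $s_3'=0$. The terms of degree two are then
$$\tfrac16s_2'(\bar b)(x^2+4xy+y^2)+s_1(\bar b)(y^2-x^2).$$
They must be a multiple of $\Phi$, so $s_2'=s_1=0$. The last claim holds because $\Phi$ acts injectively on $\widehat M_\lambda$ for $\lambda\neq(3)$.
\end{proof}

The quadratic relation of the elliptic Hall algebra is $\prod_r(u_1-q_ru_2)$, with $q_1q_2q_3=1$. It vanishes on the diagonal only when some $q_r=1$, which is the specialization where the second parameter is lost. The next theorem says that in the twisted case $m=2$ one cannot leave this locus.

\begin{theorem}\label{formal}
Let $m\notin\{1,3\}$. In every formal deformation, all elements of $R_2$ vanish on the diagonal $u_1=u_2$.
\end{theorem}

\begin{proof}
We normalize the pair $(\widehat R_2,\widehat R_3)$, using two operations. One is a change of the coordinate $b$. The other multiplies $\widehat R_2$ by a unit $\gamma(b_1,b_2)\equiv1\bmod\varepsilon$, and $\widehat R_3$ by $\prod_{i<j}\gamma(b_i,b_j)$. Both preserve flatness, the action of symmetric functions, and the inclusion of $\widehat R_2\otimes\widehat T_1$ and $\widehat T_1\otimes\widehat R_2$ in $\widehat R_3$.

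Suppose inductively that, for some $k\geq1$ and $\sigma_2,\sigma_3\in\varepsilon\C[\varepsilon]$,
$$x^3+\sigma_2x+\sigma_3+\varepsilon^kz\in\widehat R_2,\qquad y-x+\varepsilon^k\rho\in\widehat R_3.$$
Then \eqref{syzygy} gives $z(b_2,b_3)-z(b_1,b_2)-(\Phi+\sigma_2)\rho\in\widehat R_3$. By Lemma \ref{key}, $z\equiv s_3+s_2x+x^3w$ modulo $\varepsilon$. Absorb $s_2,s_3$ into $\sigma_2,\sigma_3$, and apply the second operation with $\gamma=1-\varepsilon^kw$. Now $z\equiv0$ modulo $\varepsilon$, so the reduction of $\rho$ maps into $\widehat\n_3$.

The series $\xi(b_1)-2\xi(b_2)+\xi(b_3)$ maps to $t^3\xi''(D)$. So a suitable change $b\mapsto b+\varepsilon^k\xi(b)$ moves the reduction of $\rho$ into $\widehat R_3^0$, and we can then remove it by subtracting an element of $\varepsilon^k\widehat R_3$. Modulo $\varepsilon^{k+1}$, this change multiplies the quadratic relation by a symmetric unit. We have thus replaced $k$ by $k+1$.

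The module $R_2$ is generated by any lift $Z_\varepsilon$ of $(u_2-u_1)^3$. In the limit we find that $Z_\varepsilon$ is a unit times $x^3+\sigma_2x+\sigma_3$, in a coordinate congruent to $b$ modulo $\varepsilon$. On the diagonal this gives
$$Z_\varepsilon(u,u)=\sigma_3\cdot\big(m^3b^{3m-3}+O(\varepsilon)\big).$$
If $\sigma_3\neq0$, then $b^{3m-3}$ is a polynomial in $u=b^m$, and so $m$ divides $3$.
\end{proof}

\subsection{Proof of the classification}

\begin{lemma}\label{tangent}
Let $\theta$ be as in Lemma \ref{theta}, and suppose that it is homogeneous of negative $u$-degree. Write $\theta((u_2-u_1)^3)=\pi(z)$ with $\deg z\leq2$.
\begin{enumerate}
\item If $m=1$, then $z$ is a combination of $1$ and $u_2-u_1$. If $m=2$ or $3$, then $z$ lies in a fixed space of dimension at most one. If $m\geq4$, then $z=0$.
\item If $z=0$, then $\theta(r_0)\in\n^m_3$. If moreover $\theta(r_0)=0$, then $\theta=0$.
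\end{enumerate}
\end{lemma}

\begin{proof}
Extend $\theta$ to the completions and apply it to \eqref{syzygy}. The quotient $\Delta=(u_2-u_1)/x$ is a symmetric unit, so Lemma \ref{key} gives
$$z\equiv\Delta^3(s_3+s_2x)\pmod{x^3}.$$
Since $\deg z\leq2$, the pair $(s_2,s_3)$ determines $z$, and it does so linearly. On the diagonal, $z$ equals $m^3s_3b^{3m-3}$. The antisymmetric part of $z$, divided by $u_2-u_1$, equals $m^2s_2b^{2m-2}$ there. Both are polynomials in $b^m$. So $s_3=0$ unless $m\mid3$, and $s_2=0$ unless $m\mid2$. This proves (1).

If $z=0$, then $\theta(y-x)\in\widehat\n_3$ by Lemma \ref{key}. Modulo the quadratic relations, $r_0=G\cdot(y-x)$ for some $G\in\widehat\Lambda_3$. The terms of \eqref{r0} linear in $x,y$ show that $G(b,b,b)=6m^2b^{2m-1}$, so $G$ is a unit. Thus $\theta(r_0)\in\n^m_3$. If it vanishes, then $\theta$ kills both generators of $\widehat R^0$, and so $\theta=0$.
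\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The listed algebras are quantizations, by Corollary \ref{flat}, Example \ref{known} and Theorem \ref{pbw}. Call a quantization \emph{standard} if it is equivalent to one of them or to $U(\n^m)$.

Let $T/R$ be any quantization. It has a unique relation $Z_R$ with top part $(u_2-u_1)^3$. If $m\geq2$, a dimension count shows that $\pi$ is injective on polynomials of degree at most one in $T_3$. In that case there is also a unique relation $r_R$ with top part $r_0$. We choose a standard quantization $T/R'$ as follows.

If $m=1$, choose the $h_r$ so that $Z_R$ and $Z_{R'}$ have the same constant term and the same coefficient of $u_1$. If $m=2$ or $3$, the quadratic relation of the listed algebra has a nonzero coefficient of $u_1^2$. By rescaling it, or by taking $U(\n^m)$, we match the coefficient of $u_1^2$ in $Z_R$. If $m\geq4$, start from $U(\n^m)$. Finally, for $m\geq2$, the translation $u_i\mapsto u_i+\mu$ fixes the quadratic part of $Z_{R'}$ and adds $6m\mu(u_1-2u_2+u_3)$ to the linear part of $r_{R'}$. We use it to match the coefficient of $u_2$ in $r_R$.

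Suppose that $R\neq R'$. Let $k$ be maximal such that their homogenizations agree modulo $\varepsilon^k$. Lemma \ref{theta} gives a nonzero map $\theta$ of degree $-k$. The polynomial $z$ of Lemma \ref{tangent} is the part of $Z_R-Z_{R'}$ of degree $3-k$.

We claim that $z=0$. For $m=1$ and $m\geq4$ this is immediate from Lemma \ref{tangent}(1). For $m=2,3$, apply that lemma also to the listed algebra and $U(\n^m)$. This shows that the space in question is spanned by a polynomial with nonzero coefficient of $u_1^2$. We matched that coefficient, so again $z=0$.

By Lemma \ref{tangent}(2), $\theta(r_0)$ is an element of $\n_3^m$ of $u$-degree at most one. For $m=1$ the only such element is zero. For $m\geq2$, it follows that the part of $r_R-r_{R'}$ of degree $2-k$ is a multiple of $u_1-2u_2+u_3$, and this multiple vanishes by our choice of $\mu$. Hence $\theta(r_0)=0$ and $\theta=0$, a contradiction. Therefore $R=R'$.
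\end{proof}

\begin{example}
The lower terms of the cubic relation of $Y^{(3)}$ can be found by taking $N=1$. The result is
$$4[e_0,[e_0,e_2]]+10[e_1,[e_0,e_1]]=30[e_1,e_0^2]-72e_0^3 .$$
\end{example}

\end{document}
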